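\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of Broadwell shock profiles]{Stability of monotone shock profiles of arbitrary strength for the Broadwell gas}
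\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that every shock profile of the one-dimensional Broadwell model of the Boltzmann equation is spectrally and nonlinearly stable, whatever its strength. Earlier stability theorems for this model require the shock to be weak. We also prove that planar shocks of four-velocity gases with one binary collision, such as the plane Broadwell gas, are spectrally stable at every transverse wave number, for all strengths and directions. The main difficulty is that the linearized problem is a system which is neither self-adjoint nor order preserving, and which has no small parameter. We resolve it with a change of variables built on the profile and a weight equal to the reciprocal of one of its components. Because the profile is monotone, the resulting energy identity has a dissipation which is a sum of squares. Nonlinear stability in one dimension, for small perturbations of arbitrary mass, then follows from a theorem of Mascia and Zumbrun, whose hypotheses we verify for all shocks.
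\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the stability of shock waves for the Broadwell equations
\begin{equation}\label{B}
\begin{aligned}
\partial_t f_1+\partial_x f_1&=f_3^2-f_1f_2,\\
\partial_t f_2-\partial_x f_2&=f_3^2-f_1f_2,\\
\partial_t f_3&=-k^{-1}(f_3^2-f_1f_2),
\end{aligned}
\end{equation}
where $x\in\R$, $t>0$ and $k>0$ is a constant. The unknowns are the densities of particles which move to the right, to the left and across the $x$-axis. The value $k=2$ gives the one-dimensional flows of Broadwell's gas with six velocities \cite{Br}, and $k=1$ gives those of the plane gas with four.

We regard \eqref{B} as a special case of the \emph{four-velocity gas}
\begin{equation}\label{G}
\partial_t f_j+v_j\cdot\nabla f_j=\nu_jQ(f),\qquad Q(f):=f_3f_4-f_1f_2,\qquad 1\le j\le4,
\end{equation}
posed for $X\in\R^d$, $d\geq1$. The velocities $v_j\in\R^d$ are arbitrary, and
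\begin{equation}\label{hypnu}
\nu_1,\nu_2>0>\nu_3,\nu_4 .
\end{equation}
For example, the \emph{plane Broadwell gas} has $d=2$, $v=(e_1,-e_1,e_2,-e_2)$ and $\nu=(1,1,-1,-1)$. System \eqref{B} is obtained from $d=1$, $v=(1,-1,0,0)$ and $\nu=(1,1,-1/k,-1/k)$ by restricting to solutions with $f_3=f_4$.

By a \emph{shock profile} we mean a non-constant $C^1$ solution $f=\varphi(n\cdot X-st)$, $|n|=1$, such that the limits $\varphi^\pm=\varphi(\pm\infty)$ exist and have positive components. For \eqref{G} we also require the relative velocities
\[
c_j:=v_j\cdot n-s
\]
to be non-zero. For \eqref{B} this is automatic.

The Broadwell gas has long served as a test case for the kinetic theory of shock waves (see \cite{PI} for a survey). Broadwell \cite{Br} computed the profile at infinite Mach number, and Caflisch \cite{Ca} studied the profiles of general strength. Their stability was first proved by Kawashima and Matsumura \cite{KM}, for perturbations of zero mass. Caflisch and Liu \cite{CL} considered perturbations of non-zero mass, and sharp decay rates were obtained by Mascia and Zumbrun \cite{MZ1}. All of these stability results are for weak shocks. So are the spectral theorems for general relaxation systems \cite{PZ,MZ3} and the theorem of Liu and Yu for the Boltzmann equation \cite{LY}.

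For shocks of arbitrary strength, Mascia and Zumbrun \cite{MZ1,MZ2} reduced nonlinear stability to a spectral condition. That condition has been verified at large amplitude for some relaxation models whose equilibrium equation is a single conservation law, such as the scalar Jin--Xin model \cite{Hu03} and the Saint-Venant equations \cite{SYZ}. The equilibrium system of \eqref{B} has two conservation laws, and acoustic waves are radiated from the shock. For the Navier--Stokes equations, which share this feature, strong shocks have been treated in the isentropic case \cite{VY} and, recently, for heat-conducting gases at sufficiently large Mach number \cite{Hu26}. Humpherys, Lyng and Zumbrun \cite{HLZ} list the large-amplitude problem for kinetic models among the directions left open. As far as we know it has remained open even for \eqref{B}.

Shock profiles are monotone, and they fall into two classes (see Lemma \ref{lemmono}):
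\begin{itemize}
\item[(I)] \emph{extreme shocks}, for which one $c_j$ has sign opposite to the other three;
\item[(II)] \emph{intermediate shocks}, for which two of the $c_j$ are positive and two are negative.
\end{itemize}
Every shock of \eqref{B} is of type I. In the plane gas, type II can occur only in oblique directions.

Our method is similar in spirit to the work of Leyva, L\'opez R\'{\i}os and Plaza \cite{LLP} on scalar reaction--diffusion fronts with degenerate diffusion. They weight the eigenfunction and divide it by a function which has one sign because the front is monotone, namely the weighted translation mode. The profile equation then turns the spectral equation into an energy identity with a perfect square on one side, and no smallness is needed. Here the translation mode cannot be the divisor, since it decays downstream while the radiated waves do not. The contributions of this paper are as follows.
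\begin{itemize}
\item We take the one species which outruns the shock as a reference, and measure the other three against it. This leads to a new diagonal transport system, valid at all transverse wave numbers. In one dimension the new unknowns include the usual antiderivatives of the conserved densities \cite{KM,Go}.
\item We divide the energy by the profile of the reference species, which is positive and monotone. The dissipation becomes a sum of squares (Lemma \ref{lembee}). Monotone weights for weak shocks go back to Goodman \cite{Go}; with the present choice no error term is left over.
\item The identity gives a resolvent bound which is uniform in the transverse wave number. In one dimension it also excludes non-zero eigenvalues on the imaginary axis.
\item For completeness we treat shocks of type II by a short separate argument, which relies on the explicit form of the profile.
\end{itemize}

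\subsection{Main results}

We write $\cL$ for the operator obtained by linearizing around $\varphi$ in the moving frame, and $\cL_\xi$ for its restriction to the transverse wave number $\xi$ (see Section \ref{secspec}). Spectra are computed in $L^2$.

\begin{theorem}[stability of all Broadwell shocks]\label{main1}
Let $k>0$ and let $\varphi$ be any shock profile of \eqref{B}, with speed $s$.
\begin{itemize}
\item[(a)] The spectrum satisfies $\sigma(\cL)\subset\{\lambda\in\C:\Re\lambda<0\}\cup\{0\}$.
\item[(b)] There are $\epsilon_0,C>0$ with the following property. If
\[
\epsilon:=\|f(\cdot,0)-\varphi\|_{L^1\cap H^2}\le\epsilon_0,
\]
then the solution of \eqref{B} is global, and there is a shift $\zeta(t)$ with $|\zeta(t)|\le C\epsilon$ such that
\begin{equation}\label{decay}
\|f(\cdot,t)-\varphi(\cdot-st-\zeta(t))\|_{L^p}\le C\epsilon\,(1+t)^{-\frac12(1-\frac1p)},\qquad 2\le p\le\infty .
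\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[multidimensional spectral stability]\label{main2}
Let $\varphi$ be any shock profile of \eqref{G} under hypothesis \eqref{hypnu}. Then
\[
\sigma(\cL_\xi)\subset\{\lambda\in\C:\Re\lambda\le0\}\qquad\text{for every }\xi .
\]
If $\varphi$ is of type I, then the same inclusion holds for $\cL$ acting on $L^2(\R^d)$, and
\begin{equation}\label{resolvent}
\|(\lambda-\cL)^{-1}\|\le C\big((\Re\lambda)^{-1}+(\Re\lambda)^{-2}\big),\qquad\Re\lambda>0 .
\end{equation}
\end{theorem}

Let us comment on the scope of these statements. The constants depend on the shock. The proofs of Theorem \ref{main1}(a) and Theorem \ref{main2} use only standard facts of spectral theory, whereas Theorem \ref{main1}(b) also uses \cite{MZ2}. At infinite Mach number two components of $\varphi^+$ vanish; there we exclude unstable eigenvalues (Remark \ref{reminf}) but make no nonlinear claim. We do not prove nonlinear stability for $d\ge2$. Nor do we treat three-dimensional perturbations of the six-velocity gas, which has two independent collisions.

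\subsection*{Plan of the paper}
Section \ref{secstructure} describes the profiles and derives the sign conditions that we need. The spectral problem is formulated in Section \ref{secspec}. Section \ref{secenergy} contains the change of variables and the basic energy estimate, which we apply in Section \ref{secstab} to locate the spectrum. Section \ref{secnonlin} deals with nonlinear stability and completes the proofs of both theorems.

\subsection*{On notation}
A prime denotes $d/dx$, a bar denotes complex conjugation, and $\|\cdot\|$ is the $L^2$ norm. The collision partner of the species $j$ is $j^*$, so that $1^*=2$, $2^*=1$, $3^*=4$ and $4^*=3$. Thus
\[
\partial Q/\partial f_j=-\sgn(\nu_j)f_{j^*}.
\]
The symbol $\sum'$ stands for a sum over $j=2,3,4$. Constants $C$ may depend on the gas and on the profile, but not on $\lambda$ or $\xi$.

\section{Structure of monotone shock profiles}\label{secstructure}

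\subsection{Monotonicity and classification}

From now on $x=n\cdot X-st$. The profile equation is
\begin{equation}\label{profile}
c_j\varphi_j'=\nu_jQ(\varphi),\qquad1\le j\le4 .
\end{equation}
We associate with it the coefficients
\begin{equation}\label{defaj}
a_j(x):=|\nu_j|\varphi_{j^*}(x)/c_j .
\end{equation}
The following description is classical (cf. \cite{Br,Ca}).

\begin{lemma}[monotonicity]\label{lemmono}
Let $\varphi$ be a shock profile of \eqref{G}. Then $\varphi^+-\varphi^-$ is a non-zero multiple of $r:=(\nu_j/c_j)_j$. There is $\delta>0$ such that, after a translation,
\begin{equation}\label{logistic}
\varphi(x)=\frac{\varphi^-+e^{\delta x}\varphi^+}{1+e^{\delta x}},\qquad\text{and}\qquad\sum_{j=1}^4a_j(\pm\infty)=\pm\delta .
\end{equation}
In particular, each $\varphi_j$ is positive and strictly monotone, and the $c_j$ do not all have the same sign.
\end{lemma}

\begin{proof}
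By \eqref{profile}, $\varphi=\varphi^-+\rho(x)r$, where $\rho(-\infty)=0$ and
\begin{equation}\label{scalar}
\rho'=Q(\varphi^-+\rho r).
\end{equation}
A non-constant solution of a scalar autonomous equation is strictly monotone, so $\rho^+:=\rho(+\infty)\ne0$. The right hand side of \eqref{scalar} is a non-zero polynomial of degree at most two, which vanishes at $0$ and at $\rho^+$. Hence it equals $\delta\rho(1-\rho/\rho^+)$, and $\delta>0$ because $\rho$ runs from $0$ to $\rho^+$. Integration gives the first formula in \eqref{logistic}. The derivative of the polynomial is $\nabla Q(\varphi)\cdot r=-\sum_ja_j$, and this gives the second. Finally, $a_j$ has the sign of $c_j$.
\end{proof}

\begin{lemma}\label{lemspeed}
Every shock profile of \eqref{B} has $0<|s|<1$ and is of type I.
\end{lemma}

\begin{proof}
Here $c=(1-s,-1-s,-s,-s)$. If $s\in\{0,\pm1\}$, then $Q(\varphi)\equiv0$ by \eqref{profile}. Two of $\varphi_1,\varphi_2,\varphi_3$ are then positive constants, and $\varphi_3^2=\varphi_1\varphi_2$ forces the third to be constant, which is excluded. Lemma \ref{lemmono} rules out $|s|>1$. For $0<|s|<1$ the signs of the $c_j$ are those of type I.
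\end{proof}

\subsection{Further properties}

Let $\varphi$ be of type I. The class \eqref{G}--\eqref{hypnu} is preserved if we exchange two partners, or if we exchange the two pairs and replace $\nu$ by $-\nu$. We may also replace $(n,s)$ by $(-n,-s)$. Thus we can, and do, assume that
\begin{equation}\label{normal}
c_1>0>c_2,c_3,c_4 .
\end{equation}
For \eqref{B} this means that $0<s<1$. Define
\[
a:=a_1,\qquad b_j:=-a_j\quad(j=2,3,4),\qquad b:=b_2,\qquad h:=a' .
\]
The functions $a$ and $b_j$ lie between two positive constants, and $b$ is a multiple of $\varphi_1$. We also set
\[
\theta:=\frac{\nu_3\nu_4\,c_1|c_2|}{\nu_1\nu_2\,c_3c_4}>0,\qquad\theta_2:=1,\qquad\theta_3=\theta_4:=\theta .
\]

\begin{lemma}[sign conditions]\label{lemsigns}
There are constants $N>0$, $\ep_2=0$ and $\ep_3,\ep_4>0$ such that
\begin{equation}\label{affine}
a+b=N,\qquad b_j=\theta_j(b+\ep_j),\qquad b_j'=-\theta_jh .
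\end{equation}
Moreover, $\omega:=h/b=-b'/b$ is positive, and
\begin{equation}\label{Lambda}
N-\sum\nolimits'\theta_j\ep_j=\omega+\Lambda,\qquad\text{where}\quad\Lambda:=(1+\theta)b+\frac{\theta\ep_3\ep_4}{b}>0 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{profile} and \eqref{defaj} we obtain
\[
h=\frac{\nu_1\nu_2}{c_1|c_2|}(\varphi_1\varphi_2-\varphi_3\varphi_4)=ab-\frac{b_3b_4}{\theta},\qquad b'=-h,\qquad b_3'=b_4'=-\theta h .
\]
This gives \eqref{affine} for some real $\ep_3,\ep_4$. It also gives $h=\pi(b)$, where
\[
\pi(\beta):=\beta(N-\beta)-\theta(\beta+\ep_3)(\beta+\ep_4).
\]
The polynomial $\pi$ is strictly concave, and its roots are the two distinct numbers $b^\pm=b(\pm\infty)$. It is positive between them. Hence $h>0$, $b$ is decreasing, and $\pi<0$ on $(-\infty,b^+)$.

Suppose that $\ep_j\le0$ for $j=3$ or $j=4$, and put $\beta=-\ep_j$. Since $b_j(+\infty)>0$ and $a(+\infty)>0$, we have $0\le\beta<b^+<N$. Then $\pi(\beta)=\beta(N-\beta)\ge0$, a contradiction. Therefore $\ep_3,\ep_4>0$. Expanding $\omega=\pi(b)/b$ yields \eqref{Lambda}.
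\end{proof}

\section{The spectral stability problem}\label{secspec}

\subsection{Perturbation equations}

Let $X^\perp$ and $v_j^\perp$ be the components of $X$ and $v_j$ orthogonal to $n$. In the coordinates $(x,X^\perp)$, the linearization of \eqref{G} around $\varphi$ is $g_t=\cL g$, where
\[
(\cL g)_j=-c_j\partial_xg_j-v_j^\perp\cdot\nabla_\perp g_j+\nu_jS,\qquad S:=-\sum_{j=1}^4\sgn(\nu_j)\varphi_{j^*}g_j .
\]
On its maximal domain in $L^2(\R^d;\C^4)$, the operator $\cL$ is a bounded perturbation of a skew-adjoint operator. A Fourier transform in $X^\perp$ replaces it by the family
\[
(\cL_\xi g)_j=-c_jg_j'-i(\xi\cdot v_j)g_j+\nu_jS,\qquad\xi\perp n,
\]
acting on $L^2(\R;\C^4)$ with domain $H^1$. For system \eqref{B} we have $\xi=0$, and $\cL$ is the restriction of $\cL_0$ to functions with $g_3=g_4$.

\subsection{Resolvent and spectrum}

We record two general facts.

\begin{lemma}\label{lemapriori}
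Let $\cT$ be a bounded perturbation of a skew-adjoint operator. Suppose that, whenever $\Re\lambda>0$, there is $K(\lambda)$ such that $\|g\|\le K(\lambda)\|(\lambda-\cT)g\|$ on the domain of $\cT$. Then every such $\lambda$ is in the resolvent set, and $\|(\lambda-\cT)^{-1}\|\le K(\lambda)$.
\end{lemma}

\begin{proof}
Points on the boundary of the spectrum are approximate eigenvalues, so none lies in the open right half plane. This half plane is connected, and it meets the resolvent set for large $\Re\lambda$.
\end{proof}

\begin{lemma}[essential spectrum]\label{lemess}
For any shock profile of \eqref{G}, any $\xi$ and $\Re\lambda>0$, the operator $\lambda-\cL_\xi$ is Fredholm with index zero. The elements of its kernel decay exponentially, together with all their derivatives. For system \eqref{B}, the same is true of $\lambda-\cL$ when $\Re\lambda\ge0$ and $\lambda\ne0$.
\end{lemma}

\begin{proof}
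The eigenvalue equation has the form $g'=\bA(x,\lambda)g$, and $\bA$ converges exponentially to limits $\bA^\pm(\lambda)$. By the theory of exponential dichotomies \cite{Pa,Sa}, it suffices to show that $\bA^\pm(\lambda)$ are hyperbolic, with stable subspaces of equal dimension. For large real $\lambda$ both dimensions equal the number of species with $c_j>0$. By connectedness, we need only exclude solutions $e^{i\kappa x}g$ of the limiting systems with $\kappa\in\R$ and $g\neq0$.

Such a solution satisfies $(\lambda+i\xi\cdot v_j+ic_j\kappa)g_j=\nu_jS$. Multiply by $\varphi^\pm_{j^*}\bar g_j/|\nu_j|$, sum, and take real parts:
\[
(\Re\lambda)\sum_{j=1}^4\frac{\varphi_{j^*}^\pm}{|\nu_j|}|g_j|^2+|S|^2=0 .
\]
This is impossible for $\Re\lambda>0$. For \eqref{B} with $\Re\lambda=0$ and $\lambda\ne0$, it gives $S=0$ and $(\lambda+ic_j\kappa)g_j=0$. As $c_1,c_2,c_3$ are distinct, at most one of $g_1,g_2,g_3$ is non-zero. Then $S=0$ implies $g=0$.
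\end{proof}

\section{Energy estimates on spectral equations}\label{secenergy}

Throughout this section $\varphi$ is of type I and satisfies \eqref{normal}. Let $\Re\lambda\ge0$, $g\in H^1$ and $F:=(\lambda-\cL_\xi)g$. Put
\[
y_j:=\frac{c_jg_j}{\nu_j},\qquad y:=y_1,\qquad G_j:=\frac{F_j}{\nu_j},\qquad\mu_j:=\frac{\lambda+i\xi\cdot v_j}{|c_j|},
\]
so that $\Re\mu_j=\Re\lambda/|c_j|$. In these variables the spectral equation reads
\begin{equation}\label{ysys}
\begin{aligned}
y'+\mu_1y&=S+G_1,\\
y_j'-\mu_jy_j&=S+G_j,\qquad j=2,3,4,\\
S&=-ay+\sum\nolimits'b_jy_j .
\end{aligned}
\end{equation}
We assume that
\begin{equation}\label{nonres}
\mu_1+\mu_j\ne0,\qquad j=2,3,4 .
\end{equation}
This holds if $\Re\lambda>0$. It also holds if $\xi=0$ and $\lambda\ne0$.

Introduce the new unknowns
\begin{equation}\label{change}
U_j:=\frac{y_j-y}{\mu_1+\mu_j}\quad(j=2,3,4),\qquad p:=y-\sum\nolimits'b_jU_j,\qquad P:=\frac pa,
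\end{equation}
which belong to $H^1$, and the new sources
\begin{equation}\label{sources}
H_j:=\frac{G_j-G_1}{\mu_1+\mu_j}\quad(j=2,3,4),\qquad H_1:=G_1-\sum\nolimits'b_jH_j .
\end{equation}

\begin{lemma}[change of variables]\label{lemchange}
Under \eqref{nonres},
\begin{align}
U_j'-\mu_jU_j&=y+H_j,\qquad j=2,3,4,\label{eqU}\\
p'+\mu_1p&=-ay+\omega\Big(y-p-\sum\nolimits'\theta_j\ep_jU_j\Big)+H_1 .\label{eqp}
\end{align}
\end{lemma}

\begin{proof}
Subtracting the first equation of \eqref{ysys} from the second eliminates $S$:
\[
(y_j-y)'=\mu_j(y_j-y)+(\mu_1+\mu_j)y+G_j-G_1 .
\]
This is \eqref{eqU}. It follows that $U_j'+\mu_1U_j=y_j+H_j$. Since $b_j'=-\theta_jh$, we get
\begin{align*}
p'+\mu_1p&=S+G_1-\sum\nolimits'b_j(y_j+H_j)+h\sum\nolimits'\theta_jU_j\\
&=-ay+h\sum\nolimits'\theta_jU_j+H_1 .
\end{align*}
By \eqref{affine} and \eqref{change}, $b\sum'\theta_jU_j=y-p-\sum'\theta_j\ep_jU_j$. As $h=\omega b$, this proves \eqref{eqp}.
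\end{proof}

We now divide the natural energy flux of \eqref{eqU}--\eqref{eqp} by $b$. In other words, we use the increasing weight $\exp\int^x\omega$. Define
\begin{align*}
\Phi&:=\frac1{2b}\Big(\frac{|p|^2}{a}-\sum\nolimits'b_j|U_j|^2\Big),\\
\cE&:=\frac a{c_1}|P|^2+\sum\nolimits'\frac{b_j}{|c_j|}|U_j|^2,\\
\cD&:=\tfrac12|y|^2+\tfrac12|y-\omega P|^2+\tfrac12\omega\Lambda|P|^2+\tfrac12\omega\sum\nolimits'\theta_j\ep_j|U_j+P|^2 .
\end{align*}
By Lemma \ref{lemsigns}, every term of $\cD$ is non-negative.

\begin{lemma}[basic energy estimate]\label{lembee}
Under \eqref{nonres}, there holds almost everywhere
\begin{equation}\label{pointwise}
b\,\Phi'+(\Re\lambda)\,\cE+\cD=\Re\Big(\bar PH_1-\sum\nolimits'b_j\bar U_jH_j\Big).
\end{equation}
Consequently,
\begin{equation}\label{bee}
\Re\lambda\int_\R\frac{\cE}{b}\,dx+\int_\R\frac{\cD}{b}\,dx=\Re\int_\R\Big(\bar PH_1-\sum\nolimits'b_j\bar U_jH_j\Big)\frac{dx}b .
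\end{equation}
\end{lemma}

\begin{proof}
From \eqref{affine} and $a'=-b'=\omega b$ we have
\begin{equation}\label{weights}
b\Big(\frac1{ab}\Big)'=\frac{\omega(a-b)}{a^2},\qquad b\Big(\frac{b_j}b\Big)'=\omega\theta_j\ep_j\ge0 .
\end{equation}
Therefore
\[
b\,\Phi'=\Re\bar Pp'-\sum\nolimits'b_j\Re\bar U_jU_j'+\frac\omega2(a-b)|P|^2-\frac\omega2\sum\nolimits'\theta_j\ep_j|U_j|^2 .
\]
Substitute \eqref{eqU} and \eqref{eqp}. The terms containing $\mu_1,\dots,\mu_4$ add up to $-(\Re\lambda)\cE$. Those containing $H_1,\dots,H_4$ give the right hand side of \eqref{pointwise}. The terms $-ay$ in \eqref{eqp} and $y$ in \eqref{eqU} contribute
\[
-\Re\Big[\Big(\bar p+\sum\nolimits'b_j\bar U_j\Big)y\Big]=-|y|^2 .
\]
The remaining terms all carry a factor $\omega$, and their sum is
\begin{align*}
&\omega\Re\bar Py-\frac\omega2(a+b)|P|^2-\frac\omega2\sum\nolimits'\theta_j\ep_j\big(|U_j|^2+2\Re\bar PU_j\big)\\
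&\qquad=\omega\Re\bar Py-\frac\omega2\Big(N-\sum\nolimits'\theta_j\ep_j\Big)|P|^2-\frac\omega2\sum\nolimits'\theta_j\ep_j|U_j+P|^2 .
\end{align*}
By \eqref{Lambda}, the last bracket equals $\omega+\Lambda$. Since
\[
|y|^2-\omega\Re\bar Py+\tfrac12\omega^2|P|^2=\tfrac12|y|^2+\tfrac12|y-\omega P|^2,
\]
the last two contributions add up to $-\cD$. This proves \eqref{pointwise}. Finally, $\Phi\in W^{1,1}(\R)$, so $\int\Phi'\,dx=0$, and \eqref{bee} follows.
\end{proof}

\begin{remark}
The quantities $\lambda$ and $\xi$ enter \eqref{pointwise} explicitly only through $\Re\lambda$. The strength of the shock enters only through the positive coefficients $\omega$, $\Lambda$ and $\ep_3,\ep_4$. This is why one estimate covers all frequencies and all amplitudes.
\end{remark}

\section{Spectral stability of monotone shock profiles}\label{secstab}

\subsection{The resolvent bound for extreme shocks}

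\begin{proposition}\label{propres}
Let $\varphi$ be of type I. There is $C>0$ such that, for all $\xi$, all $\lambda$ with $\eta:=\Re\lambda>0$ and all $g\in H^1$,
\begin{equation}\label{apriori}
\|g\|\le C(\eta^{-1}+\eta^{-2})\,\|(\lambda-\cL_\xi)g\| .
\end{equation}
\end{proposition}

\begin{proof}
Let $W=(P,U_2,U_3,U_4)$ and $H=(H_1,\dots,H_4)$. Since $|\mu_1+\mu_j|\ge\eta/c_1$, formula \eqref{sources} gives
\[
\|H\|\le C(1+\eta^{-1})\|F\| .
\]
By \eqref{bee}, $\eta\|W\|^2+\|y\|^2\le C\|H\|\|W\|$. Hence
\begin{equation}\label{first}
\|W\|\le C\eta^{-1}\|H\|,\qquad\|y\|^2\le C\eta^{-1}\|H\|^2 .
\end{equation}
As $y=aP+\sum'b_jU_j$, we also have $\|y\|\le C\eta^{-1}\|H\|$.

It remains to bound $Y=(y_2,y_3,y_4)$. Recovering it from \eqref{change} would cost a factor $|\mu_1+\mu_j|$, so we return to \eqref{ysys}. Put $R=\sum'b_jy_j$, so that $S=R-ay$. Multiply the equation for $y_j$ by $b_j\bar y_j/b$, sum over $j=2,3,4$, and integrate the real part. This yields
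\begin{multline*}
\sum\nolimits'\int_\R\Big[\frac{\eta\,b_j}{|c_j|b}+\frac12\Big(\frac{b_j}b\Big)'\Big]|y_j|^2dx+\int_\R\frac{|R|^2}b\,dx\\
=\Re\int_\R\Big(a\bar Ry-\sum\nolimits'b_j\bar y_jG_j\Big)\frac{dx}b .
\end{multline*}
Use \eqref{weights} and $a|R||y|\le|R|^2+a^2|y|^2/4$ to obtain
\[
\eta\|Y\|^2\le C\|y\|^2+C\|Y\|\|F\| .
\]
Together with \eqref{first}, this gives $\|Y\|\le C\eta^{-1}(\|H\|+\|F\|)$. The bounds for $y$ and $Y$ prove \eqref{apriori}.
\end{proof}

\subsection{Point spectral stability in one dimension}

\begin{proposition}\label{proppt}
Let $\varphi$ be of type I. Then $\cL_0$ has no eigenvalue with $\Re\lambda\ge0$ and $\lambda\ne0$.
\end{proposition}

\begin{proof}
Let $g\in H^1$ satisfy $\cL_0g=\lambda g$. Condition \eqref{nonres} holds and $H=0$, so \eqref{bee} gives $\cD\equiv0$. In particular $y\equiv0$. By \eqref{eqU}, $U_j$ is a multiple of $e^{\mu_jx}$, and it belongs to $L^2(\R)$ only if it vanishes. Thus $y_j\equiv0$ for all $j$.
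\end{proof}

\begin{remark}[infinite Mach number]\label{reminf}
Proposition \ref{proppt} also holds for the limiting profiles of \eqref{B} with $0<s<1$ and $\varphi^+=(0,\varphi_2^+,0)$, $\varphi_2^+>0$, which include the one found by Broadwell. In this case \eqref{affine}, \eqref{Lambda} and \eqref{pointwise} hold with all $\ep_j=0$. The functions $\omega,\Lambda$ are positive and bounded, and $\omega\le N$ gives $b(x)\ge b(0)e^{-Nx}$ for $x\ge0$.

At $+\infty$, the limiting matrix of \eqref{ysys}, with $y_3=y_4$, is triangular. Its eigenvalues $-N-\mu_1$, $\mu_2$ and $\mu_3$ are distinct, and only the first has negative real part. By Levinson's theorem \cite[Chapter 3]{CoL}, an eigenfunction is $O(e^{-Nx})$ as $x\to+\infty$. Hence $\Phi(\pm\infty)=0$ and the integrals in \eqref{bee} converge. The proof then goes through unchanged.
\end{remark}

\subsection{Intermediate shocks}

For type II there is no single species to serve as a reference. We use \eqref{logistic} instead, which turns the eigenvalue problem into a convolution equation of ``smooth transition'' type. Solving such equations by factorization in a strip is a classical device (see \cite{GC}). The argument applies to both types of shock, but as given it provides no bound uniform in $\xi$.

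\begin{proposition}\label{propII}
For any shock profile of \eqref{G} and any $\xi$, the operator $\cL_\xi$ has no eigenvalue with $\Re\lambda>0$.
\end{proposition}

\begin{proof}
Let $\cL_\xi g=\lambda g$ with $\Re\lambda>0$, and put
\[
u_\pm:=S+\sum_{j=1}^4\sgn(\nu_j)\varphi^\pm_{j^*}g_j .
\]
By \eqref{logistic} and the definition of $S$, we have $u_-=-e^{\delta x}u_+$. By Lemma \ref{lemess}, $u_+$ and $u_-$ decay exponentially with all their derivatives. It follows that
\[
\hat u_+(\kappa)=\int_\R e^{-i\kappa x}u_+(x)\,dx
\]
is holomorphic near the strip $\Sigma=\{0\le\Im\kappa\le\delta\}$, and decreases in $\Sigma$ faster than any power of $|\kappa|$.

For real $\kappa$, the eigenvalue equation gives $\hat u_\pm=M_\pm\hat S$, where
\[
M_\pm(\kappa):=1+\sum_{j=1}^4\frac{|\nu_j|\varphi^\pm_{j^*}}{\lambda+i\xi\cdot v_j+ic_j\kappa},\qquad\Re M_\pm(\kappa)>1 .
\]
Consequently,
\begin{equation}\label{shift}
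\hat u_+(\kappa+i\delta)=-\frac{M_-(\kappa)}{M_+(\kappa)}\,\hat u_+(\kappa),\qquad\kappa\in\R .
\end{equation}
Write $M_\pm$ as quotients of monic quartics with the same denominator. Both have winding number zero along $\R$. Hence the two numerators have no real root, and have equally many roots in the upper half plane. We may therefore write
\[
\frac{M_-(\kappa)}{M_+(\kappa)}=\prod_{l=1}^4\frac{\kappa-\alpha_l}{\kappa-\beta_l},
\]
where $\alpha_l$ and $\beta_l$ lie in the same open half plane, upper or lower.

Set $z_l=(\kappa-\alpha_l)/(i\delta)$ and $w_l=(\kappa-\beta_l)/(i\delta)$, and define
\[
\Xi(\kappa):=\prod_{\Im\alpha_l<0}\frac{\Gamma(z_l)}{\Gamma(w_l)}\;\prod_{\Im\alpha_l>0}\frac{\Gamma(1-w_l)}{\Gamma(1-z_l)} .
\]
All the arguments of the Gamma function have positive real part on $\Sigma$. So $\Xi$ is holomorphic and non-zero near $\Sigma$, and $1/\Xi$ grows at most polynomially in $\Sigma$ by Stirling's formula. Moreover, $\Xi(\kappa+i\delta)=(M_-/M_+)(\kappa)\,\Xi(\kappa)$.

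By \eqref{shift}, $\hat u_+/\Xi$ changes sign under $\kappa\mapsto\kappa+i\delta$. It therefore extends to a bounded entire function, which tends to zero along $\R$. Liouville's theorem gives $u_+=0$. Hence $S=0$, and the eigenvalue equation gives $g=0$.
\end{proof}

\section{Nonlinear stability and proofs of the main theorems}\label{secnonlin}

\subsection{The criterion of Mascia and Zumbrun}

A relaxation system in one space dimension has the form
\[
\partial_t(u,w)+\partial_x\mathcal F(u,w)=(0,q(u,w)),
\]
where the eigenvalues of $d_wq$ have negative real part on the equilibrium manifold $\{q=0\}$. Restricting the equations for $u$ to this manifold gives the \emph{equilibrium system}. We use the main theorem of \cite{MZ2}, which builds on \cite{MZ1}, in the following form.

\begin{theorem}[Mascia--Zumbrun]\label{thmMZ}
Let $\varphi$ be a shock profile, with speed $s$, of a relaxation system with smooth coefficients. Assume the following.
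\begin{itemize}
\item[(i)] The system is symmetrizable. Along $\varphi$, its characteristic speeds have constant multiplicity and differ from $s$.
\item[(ii)] At $\varphi^\pm$, the symmetrizer makes the linearized source symmetric and non-positive, and no eigenvector of $d\mathcal F$ lies in the kernel of the linearized source.
\item[(iii)] At $\varphi^\pm$, the characteristic speeds of the equilibrium system are real, simple and different from $s$, and the shock is of Lax type.
\item[(iv)] The jump of $u$ and the eigenvectors of the outgoing equilibrium characteristics form a basis.
\item[(v)] The profile is a transversal connection of the traveling wave equation, and is unique up to translation.
\item[(vi)] The linearized operator has no $L^2$ spectrum in $\{\Re\lambda\ge0\}\setminus\{0\}$.
\end{itemize}
Then $\varphi$ is nonlinearly orbitally stable under small perturbations in $L^1\cap H^2$, in the sense of Theorem \ref{main1}(b).
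\end{theorem}

Condition (ii) is the genuine coupling condition of Shizuta and Kawashima \cite{SK}, which implies strict dissipativity of the end states.

\begin{lemma}\label{lemhyp}
Every shock profile of \eqref{B} satisfies \emph{(i)--(v)}.
\end{lemma}

\begin{proof}
By Lemma \ref{lemspeed} and reflection we may assume $0<s<1$. Write \eqref{B} as $f_t+\bV f_x=Q(f)\nu$, where now
\[
\bV=\diag(1,-1,0),\qquad\nu=(1,1,-1/k),\qquad Q=f_3^2-f_1f_2 .
\]
The conserved variables are $u=\Pi f:=(f_1+kf_3,\,f_2+kf_3)$, and $\ker\Pi=\R\nu$. In the coordinates $(u,f_3)$ we have a relaxation system with
\[
d_wq=\nabla Q\cdot\nu=-(f_1+f_2+2f_3/k)<0 .
\]

\emph{Conditions} (i) \emph{and} (ii). The speeds $1,-1,0$ are simple and differ from $s$. The matrix $\bA^0=\diag(f_2,f_1,2kf_3)$ is a symmetrizer, and $\bA^0\nu=-\nabla Q$. So the symmetrized source is $-\nabla Q\otimes\nabla Q\le0$. The eigenvectors of $\bV$ are the coordinate vectors, and none of them is orthogonal to $\nabla Q$.

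\emph{Condition} (iii). Put $r(z)=(\bV-z)^{-1}\nu$ and
\[
\chi_\pm(z):=-\nabla Q(\varphi^\pm)\cdot r(z)=\frac{\varphi_2^\pm}{1-z}-\frac{\varphi_1^\pm}{1+z}-\frac{2\varphi_3^\pm}{kz}.
\]
If $\chi_\pm(z)=0$, then $r(z)$ is tangent to the equilibrium manifold at $\varphi^\pm$, and $\Pi(\bV-z)r(z)=0$. Thus $z$ is an equilibrium characteristic speed, with eigenvector $\Pi r(z)\neq0$. On each of the intervals $(-1,0)$ and $(0,1)$, the function $\chi_\pm$ increases from $-\infty$ to $+\infty$. Hence the two speeds satisfy
\[
-1<z_1^\pm<0<z_2^\pm<1 .
\]
By \eqref{logistic}, $\chi_\pm(s)=\pm\delta$. Therefore $z_2^+<s<z_2^-$ and $z_1^\pm<s$. This is a Lax shock, and its only outgoing characteristic is $z_1^-$.

\emph{Condition} (iv). By Lemma \ref{lemmono}, the jump of $u$ is a non-zero multiple of $\Pi r(s)$. So we must show that $\nu$, $r(s)$ and $r(z_1^-)$ are linearly independent. A linear relation among them means that
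\[
\gamma_0+\frac{\gamma_1}{v-s}+\frac{\gamma_2}{v-z_1^-}=0\qquad\text{for }v=1,-1,0 .
\]
Clearing denominators gives a polynomial in $v$ of degree at most two with three roots. The rational function therefore vanishes identically. Since $s\ne z_1^-$, all the $\gamma_l$ are zero.

\emph{Condition} (v). After integrating the conservation laws, the traveling wave equation is the scalar equation \eqref{scalar}. Its rest points are a hyperbolic repeller and a hyperbolic attractor. The connection between them is transversal and unique up to translation.
\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}

By Lemma \ref{lemspeed}, the profile is of type I. Let $\Re\lambda\ge0$ and $\lambda\ne0$. The operator $\lambda-\cL$ is Fredholm with index zero by Lemma \ref{lemess}, and it is injective by Proposition \ref{proppt}. Hence it is invertible, which proves (a).

Part (a) is condition (vi) of Theorem \ref{thmMZ}, and Lemma \ref{lemhyp} provides the other five. This proves (b). \qed

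\subsection{Proof of Main Theorem \ref{main2}}

Let $\varphi$ be of type I. Proposition \ref{propres} and Lemma \ref{lemapriori} give the inclusion for each $\sigma(\cL_\xi)$. The constant in \eqref{apriori} does not depend on $\xi$. By Plancherel's theorem in $X^\perp$, the same estimate holds for $\cL$ on its domain in $L^2(\R^d)$. A second application of Lemma \ref{lemapriori} gives the inclusion for $\sigma(\cL)$ and the bound \eqref{resolvent}.

If $\varphi$ is of type II, the inclusion for $\sigma(\cL_\xi)$ follows from Lemma \ref{lemess} and Proposition \ref{propII}. \qed

\end{document}
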